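\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\Rig}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\n}{\vec n}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{Strain Tensors near Flat Points and the Failure\\ of the Hierarchy of Shell Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract}\quad We disprove the conjecture of Lewicka and Pakzad on the hierarchy of thin shell theories. We construct a smooth convex surface, with positive Gauss curvature except at one point, whose elastic energies have no $\Gamma$-limit in any scaling regime $h^\beta$, $2<\beta<4$. Along one sequence of thicknesses the limit is the linear bending theory, and along another the shell is completely rigid. We also identify the $\Gamma$-limit for convex caps that agree with $x_3=c|x|^{2N}$ near the vertex. For $x_3=|x|^{10}$ the limit exists, but it is not the conjectured one.
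\end{quote}

\section{Introduction and Main Results}

Let $\Om\subset\R^2$ be the open unit disc, with polar coordinates $(r,\theta)$, and let $B_\rho=\{r<\rho\}$. For a radial function $z\in C^\infty(\overline\Om)$ set $X(x)=(x,z(x))$, and let $S=X(\Om)$ be the middle surface of a shell. We write $g$, $D$, $\n$, $\Pi$ and $\kappa$ for its metric, connection, upward normal, second fundamental form and Gauss curvature. Functions on $S$ are identified with functions on $\Om$.

Split a displacement as $V=(U,w)$, with horizontal part $U$ and vertical part $w$. It is an \emph{infinitesimal isometry} if its strain tensor vanishes:
\begin{equation}\label{strain}
\sym(\nabla X^T\nabla V)=\sym\nabla U+\sym(\nabla z\otimes\nabla w)=0 .
\end{equation}
Let $\V$ be the space of solutions in $W^{2,2}(\Om,\R^3)$. Let $\Rig\subset\V$ consist of the trivial solutions $AX+c$, with $A$ a constant skew matrix and $c\in\R^3$.

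The shell of thickness $h$ is $S^h=\{X+t\n:\ |t|<h/2\}$. A deformation $u\in W^{1,2}(S^h,\R^3)$ has energy
$$E^h(u)=\frac1h\int_{S^h}W(\nabla u).$$
The density $W$ is of class $C^2$ near $SO(3)$, and satisfies $W(\mathrm{Id})=0$, $W(RF)=W(F)$ for $R\in SO(3)$, and $W(F)\ge c\dist^2(F,SO(3))$. For $\beta>2$ put
$$\e=h^{\beta/2-1},\qquad \bar u=\frac1h\int_{-h/2}^{h/2}u(X+t\n)\,dt,\qquad
\F^h_\beta(V)=\inf\{h^{-\beta}E^h(u):\ \bar u=X+\e V\}.$$
All $\Gamma$-limits of $\F^h_\beta$ are taken in the strong topology of $W^{1,2}(\Om,\R^3)$.

Let $\Q_3=\nabla^2W(\mathrm{Id})$, and let $\Q_2(F)$ be the minimum of $\Q_3$ over the matrices with tangential part $F$. The \emph{linear bending energy} is
$$I(V)=\frac1{24}\int_S\Q_2\big(\langle D^2V,\n\rangle\big)\quad\mbox{for }V\in\V,\qquad I(V)=+\infty\quad\mbox{otherwise}.$$
Here $\langle D^2V,\n\rangle$ is the first variation of $\Pi$. We also set $I_0=0$ on $\Rig$ and $I_0=+\infty$ elsewhere.

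For arbitrary middle surfaces the limit theory is known when $\beta=2$ \cite{FJMM} and when $\beta\ge4$ \cite{LMP1}. Lewicka and Pakzad \cite{LP} conjectured the following answer for the remaining range, again for an arbitrary surface. If
$$2+\frac2k<\beta<2+\frac2{k-1},\qquad k\ge2,$$
then the limit is $I$ restricted to those $V$ for which some $X+\e V+\e^2V_2+\dots+\e^kV_k$ preserves the metric up to $O(\e^{k+1})$. At the endpoints a stretching term is added. The regularity of the fields $V_i$ is left unspecified.

The conjecture extends the hierarchy of plate models \cite{FJM}. Results in its favour, all under further hypotheses, are known for elliptic surfaces \cite{LMP2}, developable surfaces \cite{HLP} and hyperbolic surfaces \cite{Yao}. They rest on a matching property of infinitesimal isometries. Chen and Yao \cite{CY} proved this property for hyperbolic surfaces whose curvature vanishes on a boundary curve; see \cite{CY2} for surfaces of mixed type.

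We show that the conjecture is false, whatever regularity is prescribed. Call $z$ a \emph{convex profile} if $z'>0$ and $z''>0$ on $(0,1]$. Then $\kappa>0$ away from the vertex $X(0)$.

\begin{thm}\label{t1}
There are a convex profile $z\in C^\infty(\overline\Om)$ and two sequences $h_j^+\to0$, $h_j^-\to0$ such that, for every density $W$ and every $\beta\in(2,4)$,
$$\F_\beta^{h_j^+}\ \xrightarrow{\ \Gamma\ }\ I,\qquad\qquad \F_\beta^{h_j^-}\ \xrightarrow{\ \Gamma\ }\ I_0 .$$
The space $\V/\Rig$ is infinite-dimensional. Hence $\F^h_\beta$ has no $\Gamma$-limit as $h\to0$ for any $\beta\in(2,4)$.
\end{thm}

Thus the elliptic theorem of \cite{LMP2} can fail when the curvature vanishes at a single point. The vertex in Theorem \ref{t1} is flat to infinite order. We say that a convex profile has \emph{type $N$} if $z'=cr^{2N-1}$ near $r=0$, with $c>0$ and an integer $N\ge2$. For these profiles the limit exists.

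\begin{thm}\label{t2}
If $z$ has type $N$, then $\F^h_\beta\xrightarrow{\ \Gamma\ }I$ as $h\to0$, for every $\beta\in(2,4)$.
\end{thm}

This limit need not be the conjectured one, even for an algebraic surface.

\begin{thm}\label{t3}
Let $z=r^{10}$. Suppose that $V=(U,w)\in\V$ and $V_2\in L^1(\Om,\R^3)$ satisfy
\begin{equation}\label{second}
2\sym(\nabla X^T\nabla V_2)+\nabla V^T\nabla V=0
\end{equation}
in the sense of distributions. Then $\int_\Om we^{2i\theta}dx=0$. This condition defines a closed subspace of codimension two in $\V$, whereas the $\Gamma$-limit is finite on all of $\V$.
\end{thm}

Our examples all have a planar point. We make no claim about the conjecture for surfaces without one.

One step has a parallel in \cite{CY}. There the strain equation is reduced to a degenerate scalar equation and estimated with a weight near the zero curvature curve. The estimate forces a relation on that curve which was never imposed as a boundary condition. In Section 2 we obtain such a relation on the edge of a planar disc. It gives the second order obstruction a sign, so that an arbitrarily small planar disc makes the whole cap rigid. Arguments of this kind go back to the second order rigidity theorems of Rembs and Efimov.

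In Section 3 we prove matching at a vertex of type $N$. By Theorem \ref{t3}, the order by order construction used in \cite{CY,HLP,Yao} is not available, so we solve the nonlinear equation instead. The tools are Weyl's bound for the mean curvature and the Dirichlet growth argument of Morrey and Nirenberg; see \cite{HH,Nir}. Related questions at planar points are studied in \cite{DS,Mez}. In Section 4 we alternate between the two kinds of vertex, in the manner of the approximation method of Anosov and Katok.

\section{Estimates near the zero curvature set}

We say that a smooth radial function $z$ is \emph{flattened at $r_0\in(0,1)$} if $z'=0$ on $[0,r_0]$, while $z'>0$ and $z''\ge0$ on $(r_0,1]$. The main result of this section is the following.

\begin{thm}\label{rigid}
Let $z$ be flattened at $r_0$, and let $L\ge1$. There is $\tau>0$ with the following property. Suppose that $0<\e\le\tau$ and that $y\in W^{1,2}(\Om,\R^3)$ and $R\in W^{1,2}(\Om,SO(3))$ satisfy
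\begin{equation}\label{low}
\|\nabla y-R\nabla X\|_{L^2}\le\tau\e^2,\qquad \|\nabla R\|_{L^2}\le L\e,\qquad \|y-X\|_{W^{1,2}}\le L\e .
\end{equation}
Then $\e^{-1}(y_3-z)$ is within distance $1/L$ of an affine function in $L^2(\Om\setminus B_{r_0})$.
\end{thm}

We first study the linear equation. The proof of Theorem \ref{rigid} closes the section.

For $v\in W^{2,2}$ one has $\curl\curl(\nabla v\otimes\nabla v)=-2\det\nabla^2v$. By polarization, \eqref{strain} implies
\begin{equation}\label{L}
\LL w:=\cof\nabla^2z:\nabla^2w=0 .
\end{equation}
Conversely, a solution $w\in W^{2,2}$ of \eqref{L} determines $U$ up to an infinitesimal rigid motion of the plane, by Saint-Venant's theorem. Differentiating \eqref{strain} gives
\begin{equation}\label{U}
\nabla^2U_i=-\partial_iz\,\nabla^2w-\partial_iw\,\nabla^2z,\qquad i=1,2 .
\end{equation}
In particular $U\in W^{2,2}$. Also, $V\in\Rig$ exactly when $w$ is affine. If $w=\sum_{m\in\mathbb Z}f_m(r)e^{im\theta}$, then \eqref{L} says that each $f=f_m$ solves
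\begin{equation}\label{ode}
z'f''+z''\Big(f'-\frac{m^2}rf\Big)=0 .
\end{equation}

For a convex profile put $a=z'/(rz'')$, and consider the condition
\begin{equation}\label{A}
a\le1,\qquad |ra'|\le\tfrac12 .
\end{equation}
It holds near $r=0$ for a profile of type $N$, since there $a=1/(2N-1)$.

\begin{lem}\label{modes}
Let $z$ be a convex profile satisfying \eqref{A} near $r=0$, and let $m\ge0$. The bounded solutions of \eqref{ode} on $(0,1]$ are the multiples of one function $F_m$ with $F_m(1)=1$, and $F_me^{im\theta}\in W^{2,\infty}(\Om)$. If \eqref{A} holds on all of $(0,1]$, the $W^{2,\infty}$ norm is bounded in terms of $m$ alone.
\end{lem}

\begin{proof}
We have $F_0=1$ and $F_1=r$. Let $m\ge2$. Write a dot for $r\,d/dr$, and set $p=\dot f/f$ and $q=(m^2-p)/a$. Equation \eqref{ode} gives $q=r^2f''/f$ and
$$\dot p=p-p^2+q,\qquad a\dot q=p^2-p-(1+\dot a)q .$$
Where \eqref{A} holds, the region $\{m\le p\le m^2,\ q\le2m^4\}$ is invariant as $r$ increases. On all of $(0,1]$, a positive solution $p$ stays positive and finite as $r$ increases.

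Start with $p=m^2$ at $r=\rho$, normalize $f(1)=1$, and let $\rho\to0$ along a subsequence. We obtain a positive solution $F_m$ which lies in the above region for small $r$. Therefore
$$F_m\le Cr^m,\qquad |\nabla^2(F_me^{im\theta})|\le C_mF_m/r^2$$
for small $r$. If \eqref{A} holds everywhere, so do these bounds, with $C=1$.

For every $m\ge0$, a second solution is $F_m(r)\int_r^1(z'F_m^2)^{-1}ds$. For small $r$ we have $z'\le Cr$ and $F_m(2r)\le2^{m^2}F_m(r)$. So the second solution is at least $c/F_m(r)$ if $m\ge1$, and at least $c|\log r|$ if $m=0$. It is unbounded in both cases.
\end{proof}

Let $\varphi$ be a real trigonometric polynomial. By Lemma \ref{modes} there is a unique $V_z[\varphi]=(U,w)\in\V$ with $w=\varphi$ on $\partial\Om$, $\int_\Om U=0$ and $\int_\Om\curl U=0$. For uniqueness, recall that functions in $W^{2,2}(\Om)$ are bounded. In particular $\V/\Rig$ is infinite-dimensional.

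\begin{lem}\label{dense}
Let $z$ be as in Lemma \ref{modes}.

{\rm(i)} The fields $V_z[\varphi]+\Rig$, where $\varphi$ has rational coefficients, are $W^{2,2}$-dense in $\V$.

{\rm(ii)} Let $z_j\to z$ in $C^\infty(\overline\Om)$, where the $z_j$ are convex profiles satisfying \eqref{A} on $(0,1]$. Then $V_{z_j}[\varphi]\to V_z[\varphi]$ in $W^{2,2}$.
\end{lem}

\begin{proof}
By \eqref{strain} and \eqref{U}, the normalized horizontal part depends continuously in $W^{2,2}$ on $(z,w)\in C^2\times W^{2,2}$. So it suffices to treat the vertical parts.

For (i), the angular Fourier series of $w$ converges in $W^{2,2}$, and its coefficients are multiples of the $F_{|m|}$.

For (ii), the functions $F_me^{im\theta}$ of the profiles $z_j$ are bounded in $W^{2,\infty}$. Every limit of them gives a bounded solution of \eqref{ode} for $z$ with value $1$ at $r=1$. Hence they converge in $C^2$ away from the origin, and so in $W^{2,2}(\Om)$.
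\end{proof}

The next lemma gives the relation forced on the edge of the planar disc.

\begin{lem}\label{hidden}
Let $z$ be flattened at $r_0$, and let $w=\sum f_me^{im\theta}\in W^{2,2}(\Om)$ solve \eqref{L}. Then
\begin{equation}\label{bc}
f_m'(r_0)=m^2f_m(r_0)/r_0\qquad\mbox{for all }m .
\end{equation}
If $f_m(r_0)=0$, then $f_m=0$ on $[r_0,1]$.
\end{lem}

\begin{proof}
The function $f=f_m$ is of class $C^1$ on $(0,1]$. Put $\phi=f/r$ and $v=f'-m^2\phi$. With the weight $z'$, equation \eqref{ode} takes the form $(z'v)'=-m^2z'\phi'$. Since $z'(r_0)=0$ and $z'$ is nondecreasing,
$$|v(r)|\le m^2\int_{r_0}^r|\phi'|\,ds\qquad\mbox{for }r>r_0 .$$
Letting $r\to r_0$ gives \eqref{bc}. Moreover $r\phi'=v+(m^2-1)\phi$. If $\phi(r_0)=0$, it follows that $|\phi'(r)|\le C\int_{r_0}^r|\phi'|\,ds$. Gronwall's inequality then gives $\phi=0$.
\end{proof}

We shall also use the identity, valid for real $w\in W^{2,2}(\Om)$,
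\begin{equation}\label{area}
\int_{B_\rho}\det\nabla^2w\,dx=\pi\sum_m\Big(|f_m'|^2-\frac{2m^2}\rho\,\mathrm{Re}(f_m\overline{f_m'})+\frac{m^2}{\rho^2}|f_m|^2\Big)(\rho).
\end{equation}
For smooth $w$, the left side is the area enclosed by the curve $\nabla w(\partial B_\rho)$, namely
$$\frac12\int_0^{2\pi}\big(w_r^2+\rho^{-2}w_\theta^2+2\rho^{-1}w_rw_{\theta\theta}\big)d\theta .$$
The general case follows by approximation and summation over the modes.

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that the assertion fails for $\tau=\tau_k\to0$, with data $\e_k,y_k,R_k$. Set $A_k=(R_k-\mathrm{Id})/\e_k$. Every rotation satisfies $|R-\mathrm{Id}|\le C|(R-\mathrm{Id})\nabla X|$. So by \eqref{low}, $A_k$ is bounded in $W^{1,2}$. Along a subsequence $A_k\to A$ in $L^4$, with $A\in W^{1,2}$. The identity
\begin{equation}\label{AA}
2\sym A_k=-\e_kA_k^TA_k
\end{equation}
shows that $A$ is skew. Passing to a further subsequence, $(y_k-X)/\e_k$ converges in $W^{1,2}$ to some $V=(U,w)$ with $\nabla V=A\nabla X$. Thus $V\in\V$.

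On $B_{r_0}$ the surface is horizontal. Let $y_k^{\rm hor}$ be the horizontal part of $y_k$. By \eqref{low} and \eqref{AA},
$$2\e_k^{-2}\sym\nabla(y_k^{\rm hor}-x)\ \longrightarrow\ -\nabla V^T\nabla V\qquad\mbox{in }L^2(B_{r_0}).$$
Hence $\curl\curl(\nabla V^T\nabla V)=0$ in $B_{r_0}$. There $\nabla U$ is constant by \eqref{U}, so $\det\nabla^2w=0$ in $B_{r_0}$.

Now insert \eqref{bc} in \eqref{area} with $\rho=r_0$. We obtain
$$0=-\frac\pi{r_0^2}\sum_mm^2(m^2-1)|f_m(r_0)|^2 .$$
So $f_m(r_0)=0$ for $|m|\ge2$. After subtracting an affine function from $w$, the same holds for $|m|\le1$. By Lemma \ref{hidden}, $w$ is affine on $\Om\setminus B_{r_0}$. This contradicts the choice of $y_k$.
\end{proof}

\section{Matching at a vertex of finite type}

\begin{thm}\label{match}
Let $z$ have type $N$, let $\varphi$ be a trigonometric polynomial, and let $M\ge1$. For small $\e>0$ there are maps $y_\e\in C^\infty(\overline\Om,\R^3)$ with $|\nabla y_\e^T\nabla y_\e-g|\le\e^M$ such that, as $\e\to0$,
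$$y_\e\to X\quad\mbox{in }C^2(\overline\Om),\qquad\qquad \e^{-1}(y_\e-X)\to V_z[\varphi]\quad\mbox{in }W^{2,2}(\Om).$$
\end{thm}

We recall three classical facts; see \cite{HH,Nir,GT}. Determinants and norms of tensors are taken with respect to $g$.

\emph{The Darboux equation.} Every component $\zeta=\langle y,e\rangle$, $|e|=1$, of an isometric immersion $y$ satisfies
\begin{equation}\label{darboux}
\det D^2\zeta=\kappa(1-|D\zeta|^2).
\end{equation}
Conversely, if $\zeta$ solves \eqref{darboux} on $\overline\Om$ with $|D\zeta|<1$, then $g-d\zeta^2$ is flat. Developing this metric with positive orientation gives an isometric immersion $y$ with $y_3=\zeta$, unique up to a horizontal rigid motion. Its second fundamental form is $b=D^2\zeta/\sqrt{1-|D\zeta|^2}$.

\emph{Weyl's estimate.} Let $b>0$ and $H=\operatorname{tr}b$. Simons' identity reads
$$\cof b:D^2H=\Delta\kappa+|Db|^2-|DH|^2+\kappa(H^2-4\kappa).$$
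At an interior maximum of $H$ it gives
\begin{equation}\label{weyl}
H^2\le4\kappa-\Delta\kappa/\kappa .
\end{equation}

\emph{Regularity.} Suppose that a solution of \eqref{darboux} is bounded in $C^2$, that $D^2\zeta\ge cg$, and that $|D\zeta|$ stays away from $1$. Then the Evans--Krylov and Schauder estimates bound all its derivatives. This holds in the interior, and up to a boundary carrying smooth Dirichlet data.

\begin{proof}[Proof of Theorem \ref{match}]
A number $\gamma\in(0,\frac12]$, depending only on $z$, will be fixed in Step 3. Define $r_*$ and $\delta$ by
\begin{equation}\label{rstar}
\e=r_*^{2N-1-\gamma/2},\qquad \delta=\e^{M+2},
\end{equation}
and put $z_\delta=z+\delta r^2$ and $X_\delta=(x,z_\delta)$. Throughout this proof $g,D,\n,\Pi,\kappa$ refer to $X_\delta$. Then $\kappa>0$ on $\overline\Om$. Since $\delta\le r_*^{2N-2}$, both eigenvalues of $\Pi$ are comparable to $r^{2N-2}$ for $r\ge r_*/2$. Constants below do not depend on $\e$ unless this is stated.

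For $0\le t\le\e$ we consider \eqref{darboux} with
\begin{equation}\label{dir}
D^2\zeta>0\quad\mbox{in }\overline\Om,\qquad \zeta=z_\delta+t\varphi\quad\mbox{on }\partial\Om .
\end{equation}
Fix $\vartheta<1$ larger than the maximum of $|Dz_\delta|$ for all small $\delta$. Call a smooth solution \emph{controlled} if
\begin{equation}\label{boot}
|D\zeta|\le\vartheta\quad\mbox{on }\overline\Om,\qquad \tfrac12\Pi\le b\le2\Pi\quad\mbox{for }r\ge r_* .
\end{equation}
In Steps 1--4 we show that, for small $\e$, every controlled solution satisfies \eqref{boot} strictly. Write $d=b-\Pi$.

\medskip
{\bf Step 1. Away from the vertex.} The difference $v=\zeta-z_\delta$ satisfies
$$\cof D^2\bar\zeta:D^2v+2\kappa\langle D\bar\zeta,Dv\rangle=0,\qquad \bar\zeta=\tfrac12(\zeta+z_\delta).$$
This equation is elliptic and has no term of order zero, so $|v|\le C\e$. For fixed $\rho>0$, \eqref{boot} and the regularity statement bound all derivatives of $\zeta$ on $\{r\ge\rho/2\}$. Schauder estimates for $v$ then give
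\begin{equation}\label{outer}
\|\zeta-z_\delta\|_{C^l(\{r\ge\rho\})}\le C_{l,\rho}\,\e\qquad\mbox{for every }l .
\end{equation}
Since $D^2\zeta$ is invertible, $|D\zeta|$ attains its maximum on $\partial\Om$. So the first inequality in \eqref{boot} is strict.

\medskip
{\bf Step 2. The core.} On $B_{r_*}$ we have $\kappa=P_1P_2/G^2$, where
$$P_1=z_\delta''=c_1r^{2N-2}+2\delta,\qquad P_2=z_\delta'/r=c_2r^{2N-2}+2\delta,\qquad G=1+r^2P_2^2,$$
and $0<c_2\le c_1$. For a radial function $\psi$,
$$\Delta\psi=\frac{(r\psi')'}{rG}-\frac{P_1P_2}{G^2}\,r\psi' .$$
For $\psi=\log P_i$, the function $r\psi'$ is nondecreasing and lies in $[0,2N-2]$. Hence $\Delta\log P_i\ge-CP_1^2$. Since $r|P_i'|\le CP_1$, we also have $|\Delta\log G|\le CP_1^2$. Therefore
$$\Delta\kappa/\kappa\ge\Delta\log\kappa\ge-CP_1^2 .$$
The maximum of $H$ over $\overline B_{r_*}$ is attained either in the interior, where \eqref{weyl} applies, or on the boundary, where \eqref{boot} applies. In both cases
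\begin{equation}\label{core}
|b|\le Cr_*^{2N-2}\qquad\mbox{on }B_{r_*}.
\end{equation}

\medskip
{\bf Step 3. Decay of the bending energy.} Since $\det b=\det\Pi$, we have $\cof\bar b:d=0$, where $\bar b=\frac12(b+\Pi)>0$. So $\bar b^{-1/2}d\,\bar b^{-1/2}$ is trace-free, and $\det d\le0$. For $r\ge r_*$ the ratio of the eigenvalues of $\bar b$ is bounded by \eqref{boot}. Thus
\begin{equation}\label{qc}
|d|^2\le-C\det d\qquad\mbox{for }r\ge r_* .
\end{equation}

Let $y$ be the immersion determined by $\zeta$, with normal $\nu$. Define $R:\overline\Om\to SO(3)$ by $R\nabla X_\delta=\nabla y$ and $R\n=\nu$. The Gauss formula gives $(R^T\partial_iR)\partial_jX_\delta=d_{ij}\n$. Hence $R^T\partial_iR$ is the cross product with a tangent vector $\omega_i$. In a positive orthonormal frame $E_1,E_2$,
$$\omega(E_i)=d_{i2}E_1-d_{i1}E_2,\qquad \omega(E_1)\times\omega(E_2)=(\det d)\,\n .$$
In particular $|\nabla R|\le C|d|$. The rotation field also satisfies the compatibility equation
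$$\partial_1\omega_2-\partial_2\omega_1=-\omega_1\times\omega_2 .$$
Take its vertical component and use $\n_3\,dA=dx$. Stokes' theorem gives
$$\Psi(\rho):=-\int_{B_\rho}\det d\;dx=\oint_{\partial B_\rho}\langle\omega,e_3\rangle .$$
For any $x_0\in\partial B_\rho$ we have $\oint R^TdR=\oint(R-R(x_0))^TdR$. Consequently, by \eqref{qc},
$$\Psi(\rho)\le C\Big(\oint_{\partial B_\rho}|\nabla R|\Big)^2\le C\rho\oint_{\partial B_\rho}|d|^2\le C_0\,\rho\,\Psi'(\rho)\qquad\mbox{for }r_*\le\rho\le1 .$$
Here $C_0\ge1$ depends only on $z$. We fix $\gamma=1/(2C_0)$.

The same chain and \eqref{outer} give $\Psi(1)\le C\e^2$. Integrating the differential inequality, we find
\begin{equation}\label{decay}
\int_{\{r_*\le r\le\rho\}}|d|^2\le C\Psi(\rho)\le C\e^2\rho^{2\gamma}\qquad\mbox{for }r_*\le\rho\le1 .
\end{equation}
By \eqref{core} and \eqref{rstar}, $\int_{B_{r_*}}|d|^2\le Cr_*^{4N-2}=C\e^2r_*^\gamma$. Therefore
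\begin{equation}\label{noconc}
\int_{B_\rho}|d|^2\le C\e^2\rho^\gamma\qquad\mbox{for }r_*\le\rho\le1 .
\end{equation}

\medskip
{\bf Step 4. The intermediate region.} Let $\rho=|x_0|\in[r_*,\rho_1]$, where $\rho_1$ is small and fixed. On the disc $|x-x_0|\le\rho/2$ we have $|b|\le C\rho^{2N-2}$, by \eqref{boot} and \eqref{core}. Since $\det b=\kappa$, both eigenvalues of $b$ are comparable to $\rho^{2N-2}$ there. Also $\langle\nu,\nu(x_0)\rangle\ge\frac12$ on this disc.

The height $\hat\zeta=\langle y-y(x_0),\nu(x_0)\rangle$ solves \eqref{darboux}, and $D^2\hat\zeta=\langle\nu,\nu(x_0)\rangle b$. So $\xi\mapsto\rho^{-2N}\hat\zeta(x_0+\rho\xi)$ is bounded in $C^2$ on $|\xi|\le\frac12$. It solves the rescaled equation, which is uniformly elliptic and has uniformly smooth coefficients. Interior regularity gives $|\nabla b|\le C\rho^{2N-3}$ for $|x-x_0|\le\rho/4$. The same bound holds for $\Pi$.

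Write $|d(x_0)|=\lambda\rho^{2N-2}$, so that $\lambda\le C$. Then $|d|\ge\frac12\lambda\rho^{2N-2}$ on a disc of radius $c\lambda\rho$ about $x_0$. Half of that disc lies in $\{r_*\le r\le2\rho\}$. By \eqref{decay} and \eqref{rstar},
$$\lambda^4\le C\e^2\rho^{2\gamma-4N+2}\le Cr_*^\gamma .$$
Together with \eqref{outer}, this shows that $|d|\le o(1)\,r^{2N-2}$ uniformly for $r\ge r_*$. So \eqref{boot} holds strictly when $\e$ is small.

\medskip
{\bf Step 5. Existence.} Fix a small $\e$. Consider the set of $t\in[0,\e]$ for which a controlled solution of \eqref{darboux}, \eqref{dir} exists. It contains $t=0$, where $\zeta=z_\delta$.

The set is open. Indeed, the linearized operator is elliptic with no term of order zero, so the implicit function theorem applies, and \eqref{boot} is strict.

The set is also closed. Indeed, $b$ is bounded and $\det b=\kappa\ge c(\e)>0$, so the regularity statement bounds all derivatives in terms of $\e$.

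Hence there is a controlled solution for $t=\e$. Let $y_\e$ be the corresponding immersion. Its metric differs from that of $X$ by at most $C\delta\le\e^M$.

\medskip
{\bf Step 6. Convergence.} Fix $x_1\in\partial\Om$. By \eqref{outer}, we have $R(x_1)^Te_3=e_3+O(\e)$. After a horizontal rigid motion of $y_\e$, we may assume that $R(x_1)=\mathrm{Id}+O(\e)$ and $y_\e(x_1)=X_\delta(x_1)+O(\e)$. Steps 2 and 4 give $d\to0$ uniformly, so $y_\e\to X$ in $C^2$.

By \eqref{outer}, \eqref{noconc} and Poincar\'e's inequality, $\|R-\mathrm{Id}\|_{W^{1,2}}\le C\e$. Put $V_\e=\e^{-1}(y_\e-X_\delta)$, so that $\nabla V_\e=\e^{-1}(R-\mathrm{Id})\nabla X_\delta$. Then $V_\e$ is bounded in $W^{2,2}(\Om)$, and in $C^3(\{r\ge\rho\})$ for each $\rho>0$. Moreover, \eqref{noconc} and the $L^4$ bound on $\e^{-1}(R-\mathrm{Id})$ give
$$\int_{B_\rho}|\nabla^2V_\e|^2\le C\rho^\gamma\qquad\mbox{for }\rho\ge r_* .$$
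So every sequence $V_\e$, $\e\to0$, has a subsequence converging strongly in $W^{2,2}$.

Each limit belongs to $\V$, and its vertical part equals $\varphi$ on $\partial\Om$. It therefore differs from $V_z[\varphi]$ by a horizontal infinitesimal rigid motion. We remove this difference by composing $y_\e$ with a horizontal rigid motion within $O(\e)$ of the identity. Since $\e^{-1}(X_\delta-X)\to0$, the proof is complete.
\end{proof}

\section{Proofs of Theorems 1.1--1.3}

We use the following compactness and lower bound results of Lewicka, Mora and Pakzad \cite{LMP1,LMP2}. They are based on the rigidity estimate of Friesecke, James and M\"uller, and hold for every smooth $S$.

\begin{pro}\label{known}
Let $2<\beta<4$, and suppose that $E^h(u^h)\le Ch^\beta$ along a sequence $h\to0$.

{\rm(i)} There are $R^h\in W^{1,2}(S,SO(3))$, extended constantly along the normals, such that
$$\frac1h\int_{S^h}|\nabla u^h-R^h|^2\le C'h^\beta,\qquad \int_S|\nabla R^h|^2\le C'h^{\beta-2}.$$

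{\rm(ii)} If $\e^{-1}(\bar u^h-X)\to V$ in $W^{1,2}$, then $V\in\V$ and $\liminf h^{-\beta}E^h(u^h)\ge I(V)$.
\end{pro}

Part (ii) is usually stated after normalizing $u^h$ by rigid motions. This changes $V$ only by an element of $\Rig$, which does not affect $I(V)$. Averaging (i) over the thickness gives
\begin{equation}\label{avg}
\|\nabla\bar u^h-R^h\nabla X\|_{L^2}\le C\e h,\qquad \|\nabla R^h\|_{L^2}\le C\e .
\end{equation}

Along any sequence of thicknesses, the $\Gamma$-upper limit is lower semicontinuous. It is also invariant under addition of $AX+c\in\Rig$, as one sees by composing deformations with $p\mapsto e^{\e A}p+\e c$. Since $I$ is continuous on $\V$ in the $W^{2,2}$ norm, Lemma \ref{dense}(i) reduces the upper bound to the fields $V_z[\varphi]$ with rational $\varphi$. For these we use the standard ansatz.

\begin{lem}\label{lift}
Let $V\in\V$. Suppose that along a sequence $h\to0$ there are smooth maps $y^h$ with
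$$\|(\nabla y^h)^T\nabla y^h-g\|_{L^\infty}=o(\e h),\qquad y^h\to X\ \mbox{ in }C^2,\qquad \e^{-1}(y^h-X)\to V\ \mbox{ in }W^{2,2}.$$
Then the $\Gamma$-upper limit of $\F^h_\beta$ at $V$ along this sequence is at most $I(V)$.
\end{lem}

\begin{proof}
Let $\nu^h$ be the normal of $y^h$. For $\ell\in C^\infty(\overline\Om,\R^3)$ set
$$u^h(X+t\n)=y^h+t\nu^h+\tfrac12\e t^2\ell .$$
Then $\e^{-1}(\bar u^h-X)\to V$. Define $F^h$ by $F^h\nabla X=\nabla y^h$ and $F^h\n=\nu^h$. This matrix tends to $\mathrm{Id}$ uniformly and is within $o(\e h)$ of $SO(3)$.

Define tangential matrices $T$ and $T^h$ by $\nabla\n=T\nabla X$ and $\nabla\nu^h=F^hT^h\nabla X$. The $T^h$ are uniformly bounded, and $\e^{-1}(T^h-T)\to-\langle D^2V,\n\rangle$ in $L^2$. A direct computation gives
$$(F^h)^{-1}\nabla u^h=\mathrm{Id}+t(T^h-T)(\mathrm{Id}+tT)^{-1}+\e t\,(F^h)^{-1}\ell\otimes\n+O(\e h^2).$$
The right side is $\mathrm{Id}+O(h)$ uniformly, and $h^\beta=\e^2h^2$. By frame invariance and Taylor's formula,
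$$h^{-\beta}E^h(u^h)\ \longrightarrow\ \frac1{24}\int_S\Q_3\big(-\langle D^2V,\n\rangle+\ell\otimes\n\big).$$
Since $\Q_3$ depends only on the symmetric part of its argument, the infimum over smooth $\ell$ is $I(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The lower bound is Proposition \ref{known}(ii). For the upper bound, choose $M$ with $\e^M=o(\e h)$, and apply Theorem \ref{match} and Lemma \ref{lift}.
\end{proof}

The next lemma lets us pass from one kind of vertex to the other.

\begin{lem}\label{block}
Let $z$ have type $N$ and satisfy \eqref{A} on $(0,1]$, and let $\sigma\in(0,1)$. There is a smooth radial function $z^\flat$, flattened at some $r_0<\sigma$, such that
$$z^\flat=z\quad\mbox{for }r\ge\sigma,\qquad \|z^\flat-z\|_{C^{2N-1}}\le\sigma .$$
Moreover, $z^\flat$ is a limit in $C^\infty(\overline\Om)$ of profiles of type $N+1$ which satisfy \eqref{A} on $(0,1]$ and equal $z$ for $r\ge\sigma$.
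\end{lem}

\begin{proof}
Choose a smooth $\chi:\R\to[0,1]$ with $|\chi'|\le1$ and the following properties: $\chi=1$ on $[0,\infty)$, $\chi=\frac{2N-1}{2N+1}$ on $(-\infty,-4]$, $\chi(s)=(s+2)^2$ near $s=-2$, and $\chi>0$ for $s\ne-2$. Let $\chi_1\ge0$ be smooth, supported in $(-3,-1)$ and equal to $1$ near $-2$. For small $\eta\ge0$ put
$$a_\eta=\frac{\chi+\eta\chi_1}{2N-1},\qquad \psi_\eta(s)=\exp\Big(-\int_s^0\frac{ds'}{a_\eta(s')}\Big),$$
with $\psi_0=0$ on $(-\infty,-2]$.

Take $\rho<\sigma$ so small that $z'=cr^{2N-1}$ on $[0,2\rho]$. Define $z_\eta$ by $z_\eta=z$ for $r\ge\rho$ and
$$z_\eta'(r)=z'(\rho)\,\psi_\eta(\log(r/\rho))\qquad\mbox{for }r\le\rho .$$
For $\eta>0$ and $r\le\rho$ we have $z_\eta'/(rz_\eta'')=a_\eta(\log(r/\rho))$. So for small $\eta>0$, $z_\eta$ is a profile of type $N+1$ satisfying \eqref{A}.

On $[-4,0]$ we have $|\psi_\eta^{(l)}|\le C_l\psi_\eta a_\eta^{-l}$. We also have $\psi_\eta\le C\exp(-c\,a_\eta^{-1/2})$. To see this near $s=-2$, integrate $1/a_\eta$ over the interval of length $((s+2)^2+\eta)^{1/2}$ starting at $s$, on which $a_\eta\le Ca_\eta(s)$. Elsewhere $a_\eta$ is bounded below. Thus all derivatives of $\psi_\eta$ on $[-4,0]$ are bounded uniformly in $\eta>0$.

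For $r\le e^{-4}\rho$ we have $z_\eta'=c_\eta r^{2N+1}$, with $c_\eta\to0$ as $\eta\to0$. It follows that $z_\eta\to z_0$ in $C^\infty(\overline\Om)$. The limit $z^\flat=z_0$ is flattened at $r_0=e^{-2}\rho$.

Finally, $z^\flat-z=\rho^{2N}Z(x/\rho)$ for a smooth compactly supported $Z$ independent of $\rho$. Its $C^{2N-1}$ norm is $O(\rho)$, which is at most $\sigma$ for small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
{\bf Step 1. Construction.} Let $\varphi_1,\varphi_2,\dots$ be the trigonometric polynomials with rational coefficients. Start from $z_1=r^4$ and $h_0^-=1$. Suppose that $z_j$ has type $j+1$ and satisfies \eqref{A} on $(0,1]$. Let $X_j=(x,z_j)$ have metric $g_j$. We make four choices, in the following order.

(a) By Theorem \ref{match} with $M=3j$, choose $h=h_j^+<\frac12h_{j-1}^-$ so small that the following holds. For every $i\le j$ and every $\e\in[h,h^{1/j}]$ there is a smooth map $y$ with
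\begin{equation}\label{plus}
|\nabla y^T\nabla y-g_j|\le h^3,\qquad \|y-X_j\|_{C^2}+\big\|\e^{-1}(y-X_j)-V_{z_j}[\varphi_i]\big\|_{W^{2,2}}\le\frac1j .
\end{equation}

(b) Apply Lemma \ref{block} to $z_j$ with $\sigma=\sigma_j=2^{-j}(h_j^+)^3$. This gives $z_j^\flat$, flattened at some $r_j<\sigma_j$.

(c) Let $\tau_j$ be given by Theorem \ref{rigid} for $z_j^\flat$ and $L=j$. Choose $h_j^-<h_j^+$ with $j\,(h_j^-)^{1/j}\le\tau_j$.

(d) By Lemma \ref{block}, choose $z_{j+1}$ of type $j+2$, satisfying \eqref{A} on $(0,1]$ and equal to $z_j$ for $r\ge\sigma_j$, with
$$\|z_{j+1}-z_j^\flat\|_{C^{j+1}}\le2^{-j}(h_j^-)^3 .$$

Then $\|z_{j+1}-z_j\|_{C^{j+1}}\le2^{1-j}$, so $z_j$ converges in $C^\infty(\overline\Om)$ to a radial function $z$. Since $z=z_j$ for $r\ge\sigma_j$ and $\sigma_j\to0$, the limit is a convex profile satisfying \eqref{A}. In particular $\V/\Rig$ is infinite-dimensional. Summing the increments gives
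\begin{equation}\label{close}
\|z-z_j\|_{C^2}\le C(h_j^+)^3,\qquad \|z-z_j^\flat\|_{C^2}\le C(h_j^-)^3 .
\end{equation}

Now fix $W$ and $\beta\in(2,4)$. For large $j$ we have $2+2/j\le\beta\le4-2/j$. Then, for $h=h_j^\pm$,
\begin{equation}\label{range}
h\le\e\le h^{1/j},\qquad h/\e\le h^{1/j}.
\end{equation}

\medskip
{\bf Step 2. The sequence $h_j^+$.} Fix $i$, and take the maps in \eqref{plus} with $\e=(h_j^+)^{\beta/2-1}$. By \eqref{close}, their metrics differ from $g$ by $O(h^3)=o(\e h)$, and they converge to $X$ in $C^2$. By \eqref{close} and Lemma \ref{dense}(ii), $\e^{-1}(y-X)\to V_z[\varphi_i]$ in $W^{2,2}$.

Lemma \ref{lift} gives the upper bound at $V_z[\varphi_i]$, and hence on all of $\V$. The lower bound is Proposition \ref{known}(ii). So $\F_\beta^{h_j^+}$ $\Gamma$-converges to $I$.

\medskip
{\bf Step 3. The sequence $h_j^-$.} Let $h=h_j^-$. Suppose that, along a subsequence, $E^h(u^h)\le Ch^\beta$ and $\e^{-1}(\bar u^h-X)\to V=(U,w)$ in $W^{1,2}$. Then $V\in\V$ by Proposition \ref{known}(ii).

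Put $X_j^\flat=(x,z_j^\flat)$. By \eqref{avg}, \eqref{close}, \eqref{range} and (c), for large $j$ we have $\e\le\tau_j$ and
$$\|\nabla\bar u^h-R^h\nabla X_j^\flat\|_{L^2}\le C\e h\le\tau_j\e^2,\qquad \|\nabla R^h\|_{L^2}\le j\e,\qquad \|\bar u^h-X_j^\flat\|_{W^{1,2}}\le j\e .$$
By Theorem \ref{rigid}, $\e^{-1}(\bar u^h_3-z_j^\flat)$ is within $1/j$ of an affine function in $L^2(\Om\setminus B_{r_j})$. These functions converge to $w$ in $L^2(\Om)$, and $r_j\to0$. Hence $w$ is affine, and $V\in\Rig$.

Thus the $\Gamma$-lower limit is $+\infty$ outside $\Rig$. Every element of $\Rig$ is recovered by rigid motions, which have zero energy. So $\F_\beta^{h_j^-}$ $\Gamma$-converges to $I_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For $z=r^{10}$, equation \eqref{ode} gives $F_2=r^p$, where $p^2+8p-36=0$. So $p=\sqrt{52}-4\in(3,\frac72)$. The second Fourier coefficient of $w$ is $\alpha r^p$ for some $\alpha\in\mathbb C$, and we must show that $\alpha=0$. Suppose that $\alpha\ne0$.

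Let $w_2$ be the vertical part of $V_2$. Apply $\curl\curl$ to \eqref{second}, and use \eqref{L} and \eqref{U}. This gives
$$\LL w_2=-\det\nabla^2w-\sum_{i=1}^2\det\nabla^2U_i=-(1+z'^2)\det\nabla^2w-|\nabla w|^2\det\nabla^2z .$$

Since $\nabla^2z>0$ for $r>0$, every real solution of \eqref{L} has a nonpositive Hessian determinant. This applies to $w$ and to each of its real Fourier components. So all terms of \eqref{area} are nonpositive. Keeping only $m=\pm2$, we get
$$-\int_{B_r}\det\nabla^2w\ge2\pi|\alpha|^2(8p-p^2-4)\,r^{2p-2},\qquad 8p-p^2-4>0 .$$
On the other hand, $\int_{B_r}|\nabla w|^2\det\nabla^2z=O(r^{16})$.

Let $\bar w_2$ be the angular mean of $w_2$. On $(0,1)$ we have $\LL\bar w_2=(z'\bar w_2')'/r$. Therefore
$$2\pi z'\bar w_2'(r)=c_0+J(r),$$
where $c_0$ is a constant, $J(r)\to0$ as $r\to0$, and $J(r)\ge cr^{2p-2}$ for small $r$. Whether or not $c_0=0$, the function $\bar w_2'$ has a fixed sign near $0$, and $|\bar w_2'|\ge cr^{2p-11}$ there. Hence $|\bar w_2|\ge cr^{2p-10}\ge cr^{-3}$ near $0$. This contradicts $w_2\in L^1(\Om)$, so $\alpha=0$.

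The condition $\alpha=0$ is closed and has real codimension two, by Lemma \ref{modes}. By Theorem \ref{t2}, the $\Gamma$-limit is finite on all of $\V$.
\end{proof}

\end{document}
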